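\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ac}{\mathscr{A}}
\newcommand{\Hcc}{\dot{\mathscr{H}}^1}
\newcommand{\Dd}{\Delta_{\rm d}}
\newcommand{\dd}{\pmb{d}}
\newcommand{\hG}{\hat G}

\begin{document}

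\title{Atomistic near-crack-tip plasticity at arbitrary load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally stable equilibria of a cracked square lattice containing screw dislocations were constructed by Buze for small values of the stress intensity factor $K$. Here they are shown to exist for every $K$, and the number of dislocations that they require is determined. If the cores are kept a distance $d$ apart, the least number is of order $K^2+K^{4/3}d^{2/3}$ for large $K$. It is asymptotic to $\Gamma(1/4)^2K^2/(2\sqrt\pi)$ if and only if $1\ll d\ll K$, and optimal configurations then concentrate on three explicit segments issuing from the crack tip. The proof rests on a many-dislocation limit, in which atomistic stability becomes the yield condition of an ideally plastic crystal.
\end{abstract}
\maketitle

\section{Introduction}

A crystal can respond to the stress concentration at a crack tip by surrounding the tip with dislocations. Their strain fields cancel part of the applied singular field, an effect known as \emph{shielding} \cite{MB81}. Under anti-plane shear, continuum theories describe the outcome in detail. They include the perfectly plastic solution of Hult and McClintock \cite{HM57}, the pile-up model of Bilby, Cottrell and Swinden \cite{BCS63}, and the solutions of Rice and Nikolic \cite{RN85} for crystals with a polygonal yield surface. All of them postulate a yield stress, and all predict a plastic zone whose size is proportional to the square of the stress intensity factor $K$.

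The rigorous atomistic theory is more recent. Stable screw dislocations in lattices were studied in \cite{ADGP14,HO14,HO15,H17}, building on \cite{AO05}. Brittle anti-plane cracks were treated in \cite{BHO19}, with later results on the far field in \cite{BB24} and on lattice trapping in \cite{Q26}. The two kinds of defect were brought together by Buze \cite{B21}. The main theorem of that paper provides a locally stable equilibrium with a crack opening and a given number of well separated dislocations, \emph{provided that $K$ is small}. To the best of my knowledge, this remains the strongest result for the model. Its proof is a perturbation from $K=0$, and so it does not reach the loads at which dislocations are needed for stability. The many-dislocation limit is posed as an open problem in \cite[Section~5]{B21}.

In the present paper the model of \cite{B21} is kept unchanged and the restriction on $K$ is removed. The many-dislocation limit of its stable equilibria is then identified, and is used to find the sharp relation between the load and the number of dislocations.

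\subsection{Outline of the main results}
The crystal is the lattice $\Lambda=\Z^2-(\frac12,\frac12)$, with the bonds crossing $\Gamma_0=(-\infty,0]\times\{0\}$ erased. Nearest neighbours interact through the potential $\psi(r)=\frac\lambda2\dist(r,\Z)^2$. For $d\ge1$, let $N(K,d)$ be the least number of dislocations in a locally stable equilibrium with stress intensity factor $K$ whose cores are $d$-separated. The choice $d=1$ imposes no restriction. As in \cite{B21}, cores may lie arbitrarily close to the crack.

\begin{mytheorem}[Theorem~\ref{thm:all}]\label{thm:A}
Locally stable equilibria with finitely many dislocations exist for every $K$. On an arbitrarily large disc about the tip, their dislocations can be prescribed to be any configuration that is stable at some load, in particular any of those in \cite{B21}. For large $K$, uniformly in $d\geq 1$,
\[
N(K,d)\asymp K^2+K^{4/3}d^{2/3}.
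\]
\end{mytheorem}

\begin{mytheorem}[Theorem~\ref{thm:limit}]\label{thm:B}
Let $K\to\infty$ with $1\ll d\ll K$, and divide lengths and Burgers vectors by $K^2$. A finite signed measure is a limit of stable configurations with $O(K^2)$ dislocations if and only if its continuum strain field takes values in the square $[-\frac14,\frac14]^2$.
\end{mytheorem}

\begin{mytheorem}[Theorem~\ref{thm:law}]\label{thm:C}
Let $K\to\infty$, with $d$ allowed to depend on $K$. Then
\[
\frac{N(K,d)}{K^2}\to c_*:=\frac{\Gamma(1/4)^2}{2\sqrt\pi}=3.708\ldots
\]
if and only if $d\to\infty$ and $d/K\to0$. In this regime the optimal configurations have a unique limit, carried by one segment ahead of the tip and two perpendicular to the crack. With no separation imposed, the lower and upper limits of $N(K,1)/K^2$ lie in $[c_*/2,c_*)$.
\end{mytheorem}

The limiting field in Theorem~\ref{thm:C} is of the type found by Rice and Nikolic \cite{RN85}, and its construction by conformal mapping is the classical hodograph method. What is proved here is that this field arises from the lattice model, and that it is singled out by the number of dislocations.

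\subsection{New concepts}
As in \cite{H17,B21}, equilibria are described on the dual lattice. The basic object is a \emph{shielded dislocation}, that is, a dislocation together with exactly the load that it cancels at the tip. At distance $L$ from the tip, its field is given by an explicit formula with error $O(L^{-3/2})$ on the whole lattice, so that order $L$ such fields can be added. The lattice correction of the square root used for this is the dual counterpart of the one in \cite{BB24}.

An isolated dislocation is stable when both components of the ambient strain are smaller than $\frac14$ in modulus. This is the Peierls threshold of the model, whereas bonds away from the cores can sustain strains up to $\frac12$. That the smaller threshold holds everywhere in the limit is a consequence of Liouville's theorem: the excess strain is subharmonic on the two-sheeted surface used in \cite{B21}.

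Finally, an L-shaped group of three dislocations is stable slightly beyond the Peierls threshold. Placing such groups near the tip lowers the total count, which is why $d\to\infty$ is necessary in Theorem~\ref{thm:C}.

\subsection{Outline of the paper}
Section~\ref{sec:frame} fixes the framework and Section~\ref{sec:model} describes the model. The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:concl} discusses what remains open. The proofs are in Section~\ref{sec:proofs}, with one approximation lemma deferred to Appendix~\ref{app}.

\section{Geometric and functional framework}\label{sec:frame}

\subsection{The cracked lattice and its dual}
The plane is identified with $\C$, and $\Omega:=\R^2\setminus\Gamma_0$. The principal square root is denoted by $\omega$, and
\[
H:=\Re\omega,\qquad \hat u:=\Im\omega .
\]
The function $H$ is continuous on $\R^2$ and vanishes on $\Gamma_0$. Open discs are written $B(x,r)$, with $B_r:=B(0,r)$. For $p\in\R^2$, let $|p|_\infty:=\max\{|p_1|,|p_2|\}$, and let $\|\nabla\Phi\|_\infty$ be the essential supremum of $|\nabla\Phi|_\infty$. Positive constants $c,C$ may change from line to line.

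A \emph{bond} is an ordered pair $e=[l,l']$ of nearest neighbours in $\Lambda$ that does not cross $\Gamma_0$. For $y\colon\Lambda\to\R$, set $\dd y(e):=y(l')-y(l)$. The unit squares of $\Lambda$ are identified with their centres, which form the dual lattice $\Z^2$, and $\Gamma^*:=\Z^2\cap\Gamma_0$. For $\varphi\colon\Z^2\to\R$ and $\rho\in\Rc:=\{\pm e_1,\pm e_2\}$, set
\[
D_\rho\varphi(x):=\varphi(x+\rho)-\varphi(x),\qquad
\Dd\varphi:=\sum_{\rho\in\Rc}D_\rho\varphi,\qquad
\|D\varphi\|_\infty:=\sup_{x,\rho}|D_\rho\varphi(x)|.
\]
The space $\Hcc$ consists of the functions that vanish on $\Gamma^*$ and satisfy $D\varphi\in\ell^2$.

\subsection{Green's functions}\label{sec:green}
The facts about the lattice recalled here can be found in \cite[Chapters 4 and 6]{LL10} and \cite[Chapters 2 and 9]{LP16}. The potential kernel $a$ of $\Z^2$ satisfies $\Dd a=\delta_0$, $a(0)=0$, $a(\rho)=\frac14$ for $\rho\in\Rc$, and
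\begin{equation}\label{a}
a(x)=\frac{\log|x|}{2\pi}+\kappa+O(|x|^{-2}),\qquad
D_\rho a(x)=\frac{\rho\cdot x}{2\pi|x|^2}+O(|x|^{-2}),
\end{equation}
where $\kappa$ is a constant. The function $D_\rho a$ is harmonic off $\{0,-\rho\}$ and tends to zero at infinity. By the strong maximum principle there is $a_1<\frac14$ with
\begin{equation}\label{a1}
|D_\rho a(x)|=\tfrac14\ \text{ for }x\in\{0,-\rho\},\qquad |D_\rho a(x)|\le a_1\ \text{ otherwise}.
\end{equation}
The \emph{difference estimate} states that a function harmonic on $B(x,r)\cap\Z^2$ and bounded there by $M$ has differences at most $CM/r$ on $B(x,r/2)$, for $r\ge4$.

Since $\Z^2$ is recurrent, a function that is harmonic off $\Gamma^*$ and bounded above does not exceed its supremum over $\Gamma^*$. For the same reason, the only element of $\Hcc$ that is harmonic off $\Gamma^*$ is zero. For $s\notin\Gamma^*$, the Green's function $G(\cdot,s)\in\Hcc$ solves $-\Dd G(\cdot,s)=\delta_s$ off $\Gamma^*$. It is symmetric, its Dirichlet energy is $G(s,s)$, and
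\[
0\le G(x,s)\le G(s,s)\le 2a(s)\le C\log(2+|s|).
\]
Writing $Gr:=\sum_{s\notin\Gamma^*}G(\cdot,s)r(s)$, one obtains
\begin{equation}\label{corr}
|r(s)|\le M|s|^{-5/2}\text{ off }\Gamma^*\quad\Longrightarrow\quad Gr\in\Hcc\ \text{ and }\ \sup|Gr|\le CM .
\end{equation}

Throughout, $\xi:=\omega(x)$ and $\sigma:=\omega(s)$. The Dirichlet Green's function of $\Omega$ is
\[
\hG(x,s)=\frac1{2\pi}\log\frac{|\xi+\bar\sigma|}{|\xi-\sigma|},
\]
and $\hG\nu:=\int\hG(\cdot,s)\,d\nu(s)$ for a finite signed measure $\nu$ on $\Omega$.

\subsection{Dislocation configurations}
A \emph{strain} of $y\colon\Lambda\to\R$ is a function $\alpha$ on bonds, odd under reversal, with $|\alpha|\le\frac12$ and $\alpha-\dd y$ integer-valued. Its anticlockwise circulation around the square $s\in\Z^2\setminus\Gamma^*$ is the Burgers vector $\mu(s)\in\Z$. This orientation makes shielding dislocations positive when $K>0$.

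A \emph{configuration} is a finitely supported map $\mu\colon\Z^2\setminus\Gamma^*\to\{-1,0,1\}$. The points of its support are its \emph{cores}, and $|\mu|$ is their number. Following \cite{B21}, $\mu$ is \emph{$d$-separated} if distinct cores satisfy
\[
\max\{|s-s'|,|\omega(s)-\omega(s')|\}\ge d .
\]
If the segment $[s,s']$ avoids $\Gamma_0$, then $|\omega(s)-\omega(s')|\le|\omega(s)+\omega(s')|$, and so $|\omega(s)-\omega(s')|\le|s-s'|^{1/2}\le|s-s'|$. For such pairs, separation therefore means $|s-s'|\ge d$.

\section{The atomistic model}\label{sec:model}

\subsection{Energy difference}
For displacements $y,\tilde y$ that differ at finitely many sites, let
\[
\mathcal E(y,\tilde y):=\sum_e\big(\psi(\dd y(e))-\psi(\dd\tilde y(e))\big),\qquad \psi(r)=\frac\lambda2\dist(r,\Z)^2,\quad\lambda>0 .
\]
A displacement $y$ is a \emph{locally stable equilibrium} if there is $\epsilon>0$ such that $\mathcal E(y+v,y)\ge0$ for all finitely supported $v$ with $\|\dd v\|_{\ell^2}\le\epsilon$.

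\subsection{Far-field prediction}
The load enters through the continuum crack field $K\hat u$.

\begin{definition}
A pair $(K,\mu)$ is \emph{admissible} if there is a locally stable equilibrium with a strain $\alpha$ whose Burgers vectors are $\mu$ and which satisfies $\alpha-K\dd\hat u\in\ell^2$.
\end{definition}

The equilibria of \cite{B21} satisfy this far-field condition, because a dislocation in the cracked lattice has finite energy. The condition forces $\alpha\to0$ at infinity, so it allows only finitely many cores. The quantity to be studied is
\[
N(K,d):=\min\{|\mu| : (K,\mu)\text{ is admissible and }\mu\text{ is $d$-separated}\}.
\]

Taylor expansion along the lattice directions gives $|\Dd H(s)|\le C|s|^{-7/2}$ off $\Gamma^*$. By \eqref{corr}, the function $h:=H+G\Dd H$ is well defined. It vanishes on $\Gamma^*$, is harmonic elsewhere, and satisfies
\begin{equation}\label{h}
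h-H\in\Hcc,\qquad \sup|h-H|<\infty,\qquad \|Dh\|_\infty<\infty .
\end{equation}
It is bounded below and not identically zero, hence positive off $\Gamma^*$. The duality argument of \cite{H17,B21} now gives a criterion that holds at every load.

\begin{prop}\label{prop:crit}
For $K\in\R$ and a configuration $\mu$, let $\varphi_{K,\mu}:=Kh-G\mu$. Then $(K,\mu)$ is admissible if and only if $\|D\varphi_{K,\mu}\|_\infty<\frac12$. In this case the strain is unique. The equilibrium can be chosen with crack opening $y(x_k^+)-y(x_k^-)=(2K+o(1))\sqrt k$, where $x^\pm_k=(-k-\frac12,\pm\frac12)$.
\end{prop}

\section{Main results}\label{sec:main}

\subsection{Equilibrium configurations at arbitrary load}

\begin{theorem}\label{thm:all}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $(K_0,\mu_0)$ be admissible, and let $K\in\R$ and $d,R\ge1$. There is a configuration $\mu'$ such that $(K,\mu_0+\mu')$ is admissible. Its cores have the sign of $K-K_0$, lie outside $B_R$, and are at distance at least $d$ from one another and from the cores of $\mu_0$.
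\item There are absolute constants $c,C,K_1>0$ such that, for all $K\ge K_1$ and $d\ge1$,
\[
c\,(K^2+K^{4/3}d^{2/3})\le N(K,d)\le C\,(K^2+K^{4/3}d^{2/3}).
\]
\end{enumerate}
\end{theorem}

Part (i) applies to $(0,0)$, and to $(0,\mu_0)$ for each configuration of \cite[Theorem~A]{B21}. Part (ii) shows that the additional dislocations cannot be avoided when $K$ is large.

\subsection{The many-dislocation limit}
Given loads $K_n\to\infty$ and configurations $\mu_n$, the rescaled dislocation measures are
\begin{equation}\label{nun}
\nu_n:=\frac1{K_n^2}\sum_s\mu_n(s)\,\delta_{s/K_n^2}.
\end{equation}
Convergence of measures means convergence against continuous functions with compact support in $\Omega$. For a finite signed measure $\nu$ on $\Omega$, let
\[
\Phi_\nu:=H-\hG\nu .
\]
The gradient of $\Phi_\nu$, rotated by a right angle, is the continuum strain due to $\nu$ and a unit load. Let $\Ac_\tau$ be the set of $\nu$ for which $\Phi_\nu$ has a Lipschitz representative on $\R^2$ that vanishes on $\Gamma_0$ and satisfies $\|\nabla\Phi_\nu\|_\infty\le\tau$. For $\theta>0$ there is a dilation $\nu\mapsto\nu^\theta$, which maps $\Ac_\tau$ onto $\Ac_{\theta\tau}$, given by
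\begin{equation}\label{scale}
\Phi_{\nu^\theta}(x)=\theta^{-1}\Phi_\nu(\theta^2x),\qquad |\nu^\theta|(\Omega)=\theta^{-1}|\nu|(\Omega).
\end{equation}

\begin{theorem}\label{thm:limit}
Let $K_n\to\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $(K_n,\mu_n)$ be admissible with $|\mu_n|=O(K_n^2)$. Then every limit point $\nu$ of $(\nu_n)$ lies in $\Ac_{1/2}$. If the $\mu_n$ are $d$-separated for large $n$, then $\nu\in\Ac_{1/4+C_0/\sqrt d}$, where $C_0$ is an absolute constant. In particular, $\nu\in\Ac_{1/4}$ if the separation tends to infinity.
\item Let $\nu\in\Ac_{1/4}$ and $d_n=o(K_n)$. Then there are $d_n$-separated configurations $\mu_n$ such that $(K_n,\mu_n)$ is admissible, $\nu_n\to\nu$ and $|\mu_n|/K_n^2\to|\nu|(\Omega)$.
\end{enumerate}
\end{theorem}

\subsection{The sharp shielding law}
Let $\ell_*:=c_*^2/4$ and
\[
T:=\big\{(x_1,0):0<x_1\le2\sqrt2\,\ell_*\big\}\cup\big\{(0,x_2):0<|x_2|\le\ell_*\big\}.
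\]

\begin{prop}\label{prop:cont}
The minimum of $|\nu|(\Omega)$ over $\Ac_{1/4}$ is $c_*$. It is attained at a unique measure $\nu_*$, which is non-negative and has a bounded density with respect to length on $T$.
\end{prop}

The density is computed in Section~\ref{sec:contproof}.

\begin{theorem}\label{thm:law}
Let $K_n\to\infty$ and $d_n\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $N(K_n,d_n)/K_n^2\to c_*$ if and only if $d_n\to\infty$ and $d_n/K_n\to0$.
\item Suppose that $d_n\to\infty$, that $(K_n,\mu_n)$ is admissible with $\mu_n$ $d_n$-separated, and that $|\mu_n|/K_n^2\to c_*$. Then $\nu_n\to\nu_*$. Consequently, all but $o(K_n^2)$ cores are positive and lie within $o(K_n^2)$ of $K_n^2T$.
\item There is an absolute constant $C$ such that, for every fixed $d\ge1$,
\[
\max\Big\{\frac{c_*}2,\ c_*-\frac C{\sqrt d}\Big\}\le\liminf_{K\to\infty}\frac{N(K,d)}{K^2}\le\limsup_{K\to\infty}\frac{N(K,d)}{K^2}\le c_*-e^{-Cd}.
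\]
\end{enumerate}
\end{theorem}

\section{Conclusions and further research directions}\label{sec:concl}
The model of \cite{B21} has stable equilibria at all loads. For well separated cores, its yield condition, the least number of dislocations and their optimal arrangement are all explicit in the limit.

\subsection*{Dislocation-free zones}
It is asked in \cite[Section~5]{B21} whether a limiting density can be supported away from the tip. Among locally stable equilibria it can. Indeed, by Lemmas~\ref{lem:approx} and~\ref{lem:real}, for every $\epsilon>0$ there is $\delta>0$ such that each large $K$ is sustained by at most $(c_*+\epsilon)K^2$ dislocations, all lying in $\{\delta K^2\le|x|\le K^2/\delta\}$. The support of the optimal density $\nu_*$, however, reaches the tip.

\subsection*{Bounded separation}
For fixed $d$, Theorem~\ref{thm:law} determines $N(K,d)$ asymptotically to within a factor smaller than two, and shows that $c_*$ is not the right constant. Whether $N(K,d)/K^2$ converges in this case, and to what, is not settled here.

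\subsection*{More general setups}
The arguments use the piecewise quadratic form of $\psi$, and the crack tip is fixed. Smooth potentials, a moving tip, and the selection of an equilibrium by a loading history are not addressed.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:crit}}
Let $y$ have a strain $\alpha$ that tends to zero at infinity. Then $y$ is locally stable if and only if $\sup|\alpha|<\frac12$ and $\alpha$ is divergence-free, meaning that it sums to zero over the bonds leaving each atom. To see the necessity, move one atom by $t$. Each adjacent bond with $|\alpha|=\frac12$ makes the derivative of the energy jump downwards at $t=0$. At a local minimum there is thus no such bond, and the derivative vanishes. Conversely, the two conditions give $\mathcal E(y+v,y)=\frac\lambda2\|\dd v\|_{\ell^2}^2$ whenever $\|\dd v\|_{\ell^2}$ is small.

Extend $\alpha$ by zero to the erased bonds. It is divergence-free if and only if there is $\varphi\colon\Z^2\to\R$, vanishing on $\Gamma^*$, with
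\begin{equation}\label{dual}
\alpha(e)=\varphi(e_{\rm r})-\varphi(e_{\rm l}),
\end{equation}
where $e_{\rm r}$ and $e_{\rm l}$ are the squares to the right and to the left of $e$. The Burgers vectors are then $\mu=\Dd\varphi$ off $\Gamma^*$. By the Cauchy--Riemann equations, $\dd\hat u(e)=H(e_{\rm r})-H(e_{\rm l})+O((1+|e_{\rm r}|)^{-3/2})$. Hence, by \eqref{h}, the far-field condition is equivalent to $\varphi-Kh\in\Hcc$, that is, to $\varphi=\varphi_{K,\mu}$. This proves necessity and uniqueness.

Conversely, define $\alpha$ by \eqref{dual} with $\varphi=\varphi_{K,\mu}$. No cycle of bonds encloses a point of $\Gamma^*$, so all circulations of $\alpha$ are integers. Summing $\alpha$ along a spanning tree gives a displacement $y$ with strain $\alpha$, and $y$ is locally stable.

Outside a box containing the tip and the cores, all circulations vanish. After adding integers to $y$, one thus has $\dd y=\alpha$ there. Join $x_k^-$ to $x_k^+$ by a path of $O(k)$ bonds outside $B_{k/2}$. By the Cauchy--Schwarz inequality, the sum of $\alpha-K\dd\hat u$ along this path is $o(\sqrt k)$, which gives the crack opening. \qed

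\subsection{Proof of Theorem \ref{thm:all}}

\subsubsection{The field of a shielded dislocation}
In the continuum, a positive dislocation at $s$ cancels the load
\[
w(s):=\frac1\pi\Re\frac1{\sigma}>0
\]
at the tip. This is the classical shielding formula, see \cite{MB81}. Since $|x-s|=|\xi-\sigma||\xi+\sigma|$,
\begin{equation}\label{P}
\begin{gathered}
w(s)H(x)-\hG(x,s)=\frac{\log|x-s|}{2\pi}+P(x,s),\\
P(x,s):=\frac1{2\pi}\sum_{\varsigma\in(\sigma,\bar\sigma)}\Re\Big(\frac\xi\varsigma-\log(\xi+\varsigma)\Big),
\end{gathered}
\end{equation}
where the sum has the two terms $\varsigma=\sigma$ and $\varsigma=\bar\sigma$. The function $P(\cdot,s)$ is continuous on $\R^2$ and harmonic in $\Omega$. Its gradient has no singularity at the tip:
\begin{equation}\label{gradP}
(\partial_1-i\partial_2)P(x,s)=\frac1{4\pi}\Big(\frac1{\sigma(\xi+\sigma)}+\frac1{\bar\sigma(\xi+\bar\sigma)}\Big).
\end{equation}

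\begin{lemma}\label{lem:key}
Let $A\subset\Omega$ be compact and let $L$ be large. Uniformly in $s\in LA\cap\Z^2$ and $x\in\Z^2$,
\[
w(s)h(x)-G(x,s)=a(x-s)-\kappa+P(x,s)+O(L^{-3/2}).
\]
Moreover, $|\nabla_xP(\cdot,s)|\le C/L$ on $\Omega$. The constants depend only on $A$.
\end{lemma}

\begin{proof}
One has $\Re\xi\ge0$, $\Re\sigma\ge c\sqrt L$ and $|\sigma|\le C\sqrt L$. Hence $|\xi+\varsigma|\ge c(\sqrt L+|\xi|)$ for $\varsigma=\sigma,\bar\sigma$, and the gradient bound follows from \eqref{gradP}.

For $g(\xi):=1/(\varsigma(\xi+\varsigma))$ and $k=1,2,3$, it also follows that $|g^{(k)}(\xi)|\le CL^{-3/2}|\xi|^{1-k}$. The third complex derivative of $g(\omega(x))$ is a linear combination of the terms $g^{(k)}(\xi)\xi^{k-6}$. Therefore $|\nabla_x^4P|\le CL^{-3/2}|x|^{-5/2}$. On $B_4\cap\Omega$, the gradient $\nabla_xP$ differs from a constant by $O(L^{-3/2})$. Taylor expansion along the lattice directions now gives
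\[
|\Dd P(x,s)|\le CL^{-3/2}|x|^{-5/2}\qquad\text{for }x\notin\Gamma^*.
\]

Let $E:=w(s)h-G(\cdot,s)-a(\cdot-s)+\kappa-P(\cdot,s)$. By \eqref{a}, \eqref{h} and \eqref{P}, $E$ is bounded on $\Z^2$, and $E=O(L^{-2})$ on $\Gamma^*$. Off $\Gamma^*$ one has $\Dd E=-\Dd P$. Thus $E-G\Dd P$ is bounded and harmonic off $\Gamma^*$, and so it is $O(L^{-2})$. By \eqref{corr}, $G\Dd P=O(L^{-3/2})$.
\end{proof}

For a configuration $\mu$ with cores in $LA$, the lemma and \eqref{h} give, uniformly in $x$ and $\rho$,
\begin{equation}\label{master}
\begin{split}
D_\rho\varphi_{K,\mu}(x)={}&\sum_s\mu(s)\big(D_\rho a(x-s)+D_\rho P(x,s)\big)\\
&+O\Big(\Big|K-\sum_s\mu(s)w(s)\Big|+|\mu|L^{-3/2}\Big).
\end{split}
\end{equation}

\subsubsection{Existence and the upper bound}
Assume $k:=|K-K_0|>0$, and let $A=[1,2]\times[0,1]$, so that $w\asymp L^{-1/2}$ on $LA$. For an integer $q$, put $L:=(C_1kq^2)^{2/3}$, and suppose that $L$ is large and $L\ge2q$. The set $LA\cap q\Z^2$ has order $L^2/q^2$ points. If the absolute constant $C_1\ge1$ is large enough, the sum of $w$ over this set exceeds $k$. Select points one at a time until the sum first reaches $k$, and place at each a core with the sign of $K-K_0$. The resulting configuration $\mu'$ satisfies
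\[
|\mu'|\le CL^2/q^2,\qquad \Big|K-K_0-\sum_s\mu'(s)w(s)\Big|\le CL^{-1/2}.
\]

Let $s_x$ be a core of $\mu'$ nearest to $x$. For $j\ge2$, the $j$th nearest core is at distance at least $cq\sqrt j$ from $x$. So the terms $D_\rho a(x-s)$ with $s\ne s_x$ contribute at most $C|\mu'|^{1/2}/q\le CL/q^2$ to \eqref{master}. The terms $D_\rho P$ contribute at most $C|\mu'|/L\le CL/q^2$. Hence
\begin{equation}\label{cloud}
|D_\rho\varphi_{K-K_0,\mu'}(x)|\le|D_\rho a(x-s_x)|+C\big((k/q)^{2/3}+L^{-1/2}\big).
\end{equation}

To prove (i), let $q\to\infty$ and write $\varphi_{K,\mu_0+\mu'}=\varphi_{K_0,\mu_0}+\varphi_{K-K_0,\mu'}$. For $|x|\le L/2$, the right-hand side of \eqref{cloud} is $o(1)$. For $|x|>L/2$ it is at most $\frac14+o(1)$, while $D\varphi_{K_0,\mu_0}(x)=o(1)$. So Proposition~\ref{prop:crit} applies for large $q$, and the cores are placed as required.

For the upper bound in (ii), take $(K_0,\mu_0)=(0,0)$, $K\ge1$ and $q=\lceil M\max\{K,d\}\rceil$. Then $L\ge q^{4/3}$. If the absolute constant $M$ is large, the right-hand side of \eqref{cloud} is at most $\frac38$. Thus $N(K,d)\le CL^2/q^2\le CK^{4/3}q^{2/3}$, which is the claim.

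\subsubsection{The lower bound}
The bound $N(K,d)\ge N(K,1)\ge cK^2$ is contained in Theorem~\ref{thm:law}(iii), whose proof does not use the present paragraph. For the other term, let $(K,\mu)$ be admissible with $\mu$ $d$-separated. By \cite[Theorem~B]{B21}, applied to the dual edge $[0,e_1]$, one has $G(e_1,s)\le C|s|^{-1/2}$. Since $\varphi_{K,\mu}(e_1)<\frac12$,
\[
Kh(e_1)\le\tfrac12+C\sum_{s\in\supp\mu}|s|^{-1/2}.
\]
Cores in the closed upper half-plane are at mutual distance at least $d$, and likewise in the lower one. Ordered by modulus, the cores therefore satisfy $|s_j|\ge cd\sqrt j$ for all $j$ beyond an absolute constant. Hence $K\le C+Cd^{-1/2}|\mu|^{3/4}$, and $|\mu|\ge cK^{4/3}d^{2/3}$ for large $K$. \qed

\subsection{Proof of Theorem \ref{thm:limit}}
One property of $\hG$ is needed in both parts. The integral of $\hG(x,s)+|\nabla_x\hG(x,s)|$ over $\{1<|x|<2\}$ is bounded in $s\in\Omega$, and tends to zero as $s\to0$. Since $\hG(Rx,Rs)=\hG(x,s)$, dominated convergence shows that, for every finite $\nu$,
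\begin{equation}\label{far}
\int_{R<|x|<2R}\big(R^{-2}|\hG\nu|+R^{-1}|\nabla\hG\nu|\big)\,dx\to0\qquad\text{as }R\to\infty .
\end{equation}

\subsubsection{Convergence of the strains}
In the setting of (i), pass to a subsequence with $\nu_n\to\nu$. Write $L=K_n^2$ and $\varphi_n=\varphi_{K_n,\mu_n}$, and let
\[
\Phi_n(x):=L^{-1}\varphi_n(\lfloor Lx\rfloor),\qquad p_n(x):=(D_{e_1}\varphi_n,D_{e_2}\varphi_n)(\lfloor Lx\rfloor).
\]
By Proposition~\ref{prop:crit}, along a further subsequence $\Phi_n\to\Phi$ locally uniformly and $p_n\to\nabla\Phi$ weakly$^*$. The limit vanishes on $\Gamma_0$ and satisfies $\|\nabla\Phi\|_\infty\le\frac12$.

Let $\chi\in C_c^\infty(\Omega)$. Lemma~\ref{lem:key} and the symmetry of $G$ give
\[
G(x,s)=\hG(x,s)+O(L^{-1/2}+|x-s|^{-2})
\]
for $x\in L\supp\chi$ and all $s\ne x$, while $G(x,x)=O(\log L)$. For $x\in\supp\chi$ one has $|\nabla_x\hG(x,s)|\le C(1+|x-s|^{-1})$. The Riemann sums therefore satisfy
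\[
L^{-2}\sum_x\chi(x/L)G(x,s)=(\hG\chi)(s/L)+o(1)\qquad\text{uniformly in }s .
\]
The function $\hG\chi$ is continuous and vanishes on $\Gamma_0$ and at infinity, and the $\nu_n$ have bounded mass. Together with \eqref{h}, this yields $\int\chi\Phi=\int\chi H-\int\hG\chi\,d\nu$. So $\Phi=\Phi_\nu$, and $\nu\in\Ac_{1/2}$.

Next, multiply the identity $\sum_\rho(D_\rho\varphi_n)^2=\Dd(\varphi_n^2)-2\varphi_n\Dd\varphi_n$ by $L^{-2}\chi(x/L)$ and sum by parts. Since $\Delta\Phi=\nu$ in $\Omega$, one finds
\[
2\int\chi|p_n|^2\to\int\Phi^2\Delta\chi-2\int\chi\Phi\,d\nu=2\int\chi|\nabla\Phi|^2 .
\]
As the $p_n$ are bounded, it follows that
\begin{equation}\label{strong}
p_n\to\nabla\Phi\quad\text{in }L^1_{\rm loc}(\R^2).
\end{equation}

\subsubsection{The yield condition}
Suppose now that the $\mu_n$ are $d$-separated. By enlarging $C_0$, it may be assumed that $d\ge100$. Let $B$ be a disc that either has its closure in $\Omega$, or is centred on $\Gamma_0$ and has $0\notin\overline B$.

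\emph{Step 1: cores near the crack are removed.} In the first case, set $\tilde\varphi_n:=\varphi_n$. In the second case, choose one half of $B$, say the upper one, and extend $\varphi_n$ and $\Phi$ from that side by odd reflection. Call a core $s\in LB$ \emph{shallow} if $0<s_2<d/2$. Define $\tilde\varphi_n$ by subtracting from the odd extension the function
\[
\beta_n(x):=\sum_{s\text{ shallow}}\mu_n(s)\big(a(x-s)-a(x-\bar s)\big).
\]
The first coordinates of the shallow cores are at least $d/2$ apart. The differences of the term indexed by $s$ are at most $\frac12$ everywhere. By \eqref{a}, they are at most $Cd|x-s|^{-2}$ when $x_2\ge0$ and $|x-s|\ge d$. Summation gives three bounds:
\begin{itemize}
\item $|D\beta_n|\le C$ everywhere;
\item $|D\beta_n|\le C/d$ at the other cores in the upper half of $LB$ and at their reflections;
\item $|D\beta_n(x)|\le C/|x_2|$ for $|x_2|\ge2d$.
\end{itemize}

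In both cases, therefore, $|D\tilde\varphi_n|\le C$. Within $LB$, the Laplacian $\Dd\tilde\varphi_n$ equals $\pm1$ on a set $S_n$ of $O(L)$ points at mutual distance at least $d$, and vanishes elsewhere. On $S_n$ one has $|D_\rho\tilde\varphi_n|\le\frac12+C/d$ for all $\rho$. Finally, by \eqref{strong} and the third bound, $D_{e_j}\tilde\varphi_n(\lfloor L\,\cdot\rfloor)\to\partial_j\Phi$ in $L^1(B)$.

\emph{Step 2: the strain near a core.} Let $s\in S_n$ have sign $b$, with $B(s,2d)\subset LB$. The function $g:=b\tilde\varphi_n-a(\cdot-s)$ is harmonic in $B(s,d)$ and has bounded differences. The difference estimate, applied to $Dg$, bounds the second differences of $g$ by $C/d$ on $B(s,d/3)$. Since $D_\rho a(0)=\frac14$,
\[
D_\rho g(s)\le\tfrac14+C/d\qquad\text{for all four }\rho\in\Rc .
\]
Also $D_\rho g(s)+D_{-\rho}g(s)=O(1/d)$, so $|D_\rho g(s)|\le\frac14+C/d$. Combining this with \eqref{a}, one obtains an absolute constant $C_0$ such that
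\begin{equation}\label{ring}
|D_\rho\tilde\varphi_n(x)|\le\tau:=\tfrac14+C_0/\sqrt d\qquad\text{for }\sqrt d\le|x-s|\le2\sqrt d .
\end{equation}

\emph{Step 3: subharmonicity.} Fix $j\in\{1,2\}$. Let $W_n:=0$ on the discs $B(s,\sqrt d)$, $s\in S_n$, and let $W_n:=(|D_{e_j}\tilde\varphi_n|-\tau)_+$ elsewhere. Consider $x\in LB$ at distance at least $3d$ from the boundary of $LB$. If $W_n(x)=0$, then clearly $\Dd W_n(x)\ge0$. If $W_n(x)>0$, then $\dist(x,S_n)>2\sqrt d$ by \eqref{ring}. In that case $D_{e_j}\tilde\varphi_n$ is harmonic at $x$ and the neighbours of $x$ lie outside the discs, so $\Dd W_n(x)\ge0$ by convexity.

The discs cover $O(Ld)=o(L^2)$ sites. Hence $W_n(\lfloor L\,\cdot\rfloor)$ converges in $L^1(B)$ to $W:=(|\partial_j\Phi|-\tau)_+$, and $\Delta W\ge0$ in $B$ in the sense of distributions.

\emph{Step 4: conclusion.} Consider $\xi\mapsto W(\xi^2)$ on $\{\Re\xi>0\}$, extended evenly across the imaginary axis. By Step 3, it agrees almost everywhere with a bounded subharmonic function on $\C\setminus\{0\}$. The singularity at the origin is removable, and a bounded subharmonic function on $\C$ is constant. By \eqref{far}, the mean of $|\nabla\Phi|$ over $\{R<|x|<2R\}$ tends to zero, so the constant is zero. Thus $\|\nabla\Phi\|_\infty\le\tau$, which proves (i).

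\subsubsection{Construction of equilibria with a given density}
A density $\gamma$ is called \emph{regular} if it is bounded, has compact support in $\Omega$, and satisfies $\int w\gamma=1$. By \eqref{P}, in this case
\begin{equation}\label{reg}
\Phi_\gamma(x)=\int\Big(\frac{\log|x-s|}{2\pi}+P(x,s)\Big)\gamma(s)\,ds .
\end{equation}
The gradient $\nabla\Phi_\gamma$ is bounded and continuous on $\Omega$, and tends to zero at infinity. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:approx}
For $\nu\in\Ac_\tau$ there are regular densities $\gamma_k\to\nu$ with $\int|\gamma_k|\to|\nu|(\Omega)$ and $\|\nabla\Phi_{\gamma_k}\|_\infty<\tau$.

Suppose further that $\supp\nu$ is bounded and that, for some $\ell,\delta_0>0$, one has $|\nabla\Phi_\nu|_\infty\le\frac14$ almost everywhere within distance $\delta_0$ of $\supp\nu\setminus B_\ell$. Then one can also ensure that $|\nabla\Phi_{\gamma_k}|_\infty<\frac14$ on $\supp\gamma_k\setminus B_{2\ell}$.
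\end{lemma}

The construction below allows groups of three cores. These are needed only for Theorem~\ref{thm:law}(iii). For signs $\iota=(\iota_1,\iota_2)\in\{\pm1\}^2$ and $R\in\mathbb N$, the \emph{tripole} with positive cores at $\iota_1Re_1$ and $\iota_2Re_2$ and a negative core at $0$ has the field
\[
g_\iota(x):=a(x-\iota_1Re_1)+a(x-\iota_2Re_2)-a(x).
\]

\begin{lemma}\label{lem:tri}
There is an absolute constant $R_0\in\mathbb N$ such that the following holds with $R:=\max\{R_0,\lceil d\rceil\}$ and $\epsilon_d:=1/(16\pi R)$. If $|p|_\infty\le\frac14+\epsilon_d$ and $\iota_jp_j\ge0$ for $j=1,2$, then
\[
|p\cdot\rho+D_\rho g_\iota(x)|\le\tfrac12-\epsilon_d\qquad\text{for all }x\in\Z^2,\ \rho\in\Rc .
\]
\end{lemma}

\begin{proof}
By symmetry, take $\iota=(1,1)$. Consider an edge ending at one of the cores. By \eqref{a}, the other two cores contribute
\[
-\frac{k}{4\pi R}\,(1,1)\cdot\rho+O(R^{-2}),
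\]
with $k=1$ at the positive cores and $k=2$ at the negative one. The core itself contributes $\pm\frac14$. For large $R$ the total is thus at most $\frac12-3\epsilon_d+O(R^{-2})$ in modulus. On any other edge, \eqref{a1} bounds the total by $\frac14+a_1+O(1/R)$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $d\ge1$ and $\ell\ge0$. Let $\gamma$ be regular, with $\|\nabla\Phi_\gamma\|_\infty\le\frac14+\epsilon_d$ and $|\nabla\Phi_\gamma|_\infty<\frac14$ on $\supp\gamma\setminus B_\ell$. Then there is a compact $A\subset\Omega$ such that, for all large $K$, there is an admissible pair $(K,\mu)$ with $\mu$ $d$-separated and supported in $K^2A$. As $K\to\infty$, the rescaled measures \eqref{nun} converge to $\gamma$, and
\[
\frac{|\mu|}{K^2}\to\int|\gamma|+2\int_{B_\ell}|\gamma| .
\]
If $\ell=0$, the cores are at mutual distance at least $c(\gamma)K$.
\end{lemma}

\begin{proof}
Let $L=K^2$ and $q=\lfloor c_0K\rfloor$, where $c_0>0$ is small in terms of $\sup|\gamma|$. Constants in this proof may depend on $\gamma$ and $d$.

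\emph{Placing the cores.} Tile the plane by half-open squares $Q$ of side $L^{3/4}$. In each, put $\lfloor L\int_{Q/L}\gamma^\pm\rfloor$ cores of sign $\pm$ at distinct nodes of $q\Z^2$. There is room for them, since at most $L^{1/2}\sup|\gamma|$ nodes are needed and at least $L^{1/2}/(2c_0^2)$ are available. Rounding loses only $O(L^{1/2})$ cores in total.

Next, replace each core $s\in B_{\ell L}$, of sign $b$, by $b$ times the tripole translated to $s$. Its orientation $\iota$ is the one given by Lemma~\ref{lem:tri} for $p=b\nabla\Phi_\gamma(s/L)$. The rescaled measures and the number of cores now have the stated limits. Since $w$ is homogeneous of degree $-\frac12$, also $\sum\mu w=K+o(K)$.

\emph{Cancelling the load at the tip.} Fix a closed disc $A'\subset\Omega\setminus\supp\gamma$ on which $|\nabla\Phi_\gamma|_\infty<\frac14$. The set $LA'\cap q\Z^2$ has order $L$ points, and $w\asymp1/K$ on it. By adding $o(L)$ cores of the appropriate sign there, one achieves $|K-\sum\mu w|\le C/K$. The limits are unchanged, all cores lie in $LA$ for a fixed compact $A\subset\Omega$, and the error term in \eqref{master} is $O(1/K)$.

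\emph{Stability.} Call a single core or a tripole a \emph{group}, and call its node in $q\Z^2$ its centre. Let $[x,x+\rho]$ be a dual edge not contained in $\Gamma_0$; on the other edges $D_\rho\varphi_{K,\mu}=0$. At most one group has its centre within $q/3$ of $x$. Let $g$ be the sum of $\mu(s)a(\cdot-s)$ over that group, or zero if there is none. Then, uniformly in $x$ and $\rho$,
\begin{equation}\label{ambient}
D_\rho\varphi_{K,\mu}(x)=D_\rho g(x)+\int_0^1\rho\cdot\nabla\Phi_\gamma\Big(\frac{x+t\rho}L\Big)\,dt+o(1).
\end{equation}

To prove this, compare \eqref{master} with the gradient of \eqref{reg}. The kernel $\nabla_xP$ is homogeneous of degree $-1$, and by \eqref{gradP} the functions $\nabla_xP(x,\cdot)$, $x\in\Omega$, are uniformly bounded and equicontinuous on $A$. The terms involving $P$ therefore converge uniformly. By \eqref{a}, the same holds for the terms involving $a$, once they are cut off continuously in the region $|x-s|\le\delta L$, for fixed $\delta>0$. In that region, the groups not included in $g$ contribute at most $C\delta L/q^2\le C\delta$. The corresponding part of the integral is also at most $C\delta$. Letting $\delta\to0$ gives \eqref{ambient}.

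If $g=0$, then \eqref{ambient} is at most $\frac14+\epsilon_d+o(1)$ in modulus. Otherwise, the integral in \eqref{ambient} equals $\rho\cdot\nabla\Phi_\gamma(s/L)+o(1)$, where $s$ is the centre of the group. For a tripole, Lemma~\ref{lem:tri} gives the bound $\frac12-\epsilon_d+o(1)$. For a single core, $s/L$ is within $o(1)$ of the compact set $(\supp\gamma\setminus B_\ell)\cup A'$, on which $|\nabla\Phi_\gamma|_\infty\le\frac14-c$. Then \eqref{a1} gives the bound $\frac12-c+o(1)$. So $(K,\mu)$ is admissible for large $K$, by Proposition~\ref{prop:crit}.
\end{proof}

To prove Theorem~\ref{thm:limit}(ii), take $\gamma_k$ from Lemma~\ref{lem:approx} with $\tau=\frac14$, and apply Lemma~\ref{lem:real} with $d=1$ and $\ell=0$. For each $k$, one has $c(\gamma_k)K_n\ge d_n$ for large $n$. A diagonal argument gives the required sequence, whose finitely many initial terms are supplied by Theorem~\ref{thm:all}(i). \qed

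\subsection{Proof of Proposition \ref{prop:cont}}\label{sec:contproof}

\subsubsection{The candidate}
On the half-disc $U:=\{|t|<1,\ \Re t>0\}$, define
\[
f(t):=\frac1{c_*}\int_0^t\frac{du}{\sqrt{1+u^4}},\qquad z(t):=\ell_*(1+t^{-2})\sqrt{1+t^4}.
\]
Since $\int_0^1(1+u^4)^{-1/2}du=\Gamma(1/4)^2/(8\sqrt\pi)=c_*/4$, the Schwarz--Christoffel map $f$ sends $U$ onto the right half of the square $(-\frac14,\frac14)^2$.

The map $z$ is conformal from $U$ onto $\Omega\setminus T$. Indeed, $v=(t+1/t)^2-1$ maps $U$ onto $\C\setminus(-\infty,3]$, and $z=\ell_*\sqrt{v^2-1}$. Here the square root is the conformal map of $\C\setminus[-1,1]$ onto $\C\setminus[-i,i]$ that is asymptotic to $v$.

The diameter of $U$ corresponds to the crack faces, and $f$ is imaginary there. For $t=e^{i\vartheta}$ one has $|z|=2\ell_*\cos\vartheta\,|2\cos2\vartheta|^{1/2}$, and the correspondence is as follows.
\begin{itemize}
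\item As $\vartheta$ runs from $0$ to $\pi/4$, $z$ runs along the lower side of the horizontal arm of $T$ towards the origin. Meanwhile $\Re f=\frac14$, and $\Im f$ increases from $0$ to $\frac14$.
\item As $\vartheta$ runs from $\pi/4$ to $\pi/2$, $z$ runs down the right side of the lower arm and returns along its left side. Meanwhile $\Im f=\frac14$, and $\Re f$ decreases from $\frac14$ to $0$.
\end{itemize}
Negative $\vartheta$ gives the mirror image.

Regard $F:=zf+\frac{c_*}4(t^{-1}-t)$ as a function of $z$, and let $\Phi_*:=\Re F$. Since $z\,df=\frac{c_*}4(1+t^{-2})\,dt$, one has $dF/dz=f$. Therefore $\nabla\Phi_*=(\Re f,-\Im f)\in[-\frac14,\frac14]^2$. The boundary correspondence gives
\begin{equation}\label{onT}
\Phi_*=0\ \text{ on }\Gamma_0,\qquad \Phi_*(x)=|x|/4\ \text{ on both sides of }T .
\end{equation}
So $\Phi_*$ is Lipschitz on $\R^2$. Expansion at $t=0$ gives $\Phi_*=H+O(|x|^{-1/2})$ at infinity.

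Let $\nu_*:=\Delta\Phi_*$ in $\Omega$. Its density on $T$ is the jump of the normal derivative. This equals $2|\Im f|$ on the horizontal arm. On the vertical arms it equals the value of $\Re f$ on the right minus its value on the left. It is bounded and non-negative, and on the vertical arms it tends to $\frac14$ at the origin. Integration by parts along the arms gives
\[
\nu_*(T)=\int_{\vartheta=-\pi/2}^{\pi/2}|z|\,|df|=\frac{c_*}2\int_{-\pi/2}^{\pi/2}\cos\vartheta\,d\vartheta=c_* .
\]
The function $\Phi_*-\Phi_{\nu_*}$ is bounded and harmonic in $\Omega$ and vanishes on $\Gamma_0\setminus\{0\}$, so it is zero. Hence $\nu_*\in\Ac_{1/4}$.

\subsubsection{Minimality}
Let $\nu\in\Ac_{1/4}$, and let $V$ be the continuous function $\Phi_*-\Phi_\nu$. Integration along the axes gives $\Phi_\nu(x)\le|x|/4$ on $T$. By \eqref{onT}, $V\ge0$ on $T$. Taking means over small discs shows that $V=\hG(\nu-\nu_*)$ at every point where $\hG|\nu|$ is finite.

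For small $\delta>0$, let $\zeta_\delta$ be the continuous function that equals $1$ on $T\setminus B_\delta$, is harmonic in the rest of $\Omega$, and vanishes on $\Gamma_0$ and at infinity. It is superharmonic, and by the Riesz decomposition $\zeta_\delta=\hG m_\delta$ for a finite measure $m_\delta\ge0$ on $T\setminus B_\delta$. Since $\int\hG|\nu|\,dm_\delta=\int\zeta_\delta\,d|\nu|<\infty$, Fubini's theorem gives
\[
\int\zeta_\delta\,d(\nu-\nu_*)=\int V\,dm_\delta\ge0 .
\]
As $\delta\downarrow0$, $\zeta_\delta$ increases to a function $\zeta\geq 0$ that equals $1$ on $T$. Off $T$, it is at most the harmonic measure of $T$ in $\Omega\setminus T$, and hence smaller than $1$. Therefore
\[
|\nu|(\Omega)\ge\int\zeta\,d\nu\ge\nu_*(T)=c_* .
\]

\subsubsection{Uniqueness}
If equality holds, then $\nu$ is non-negative, is carried by $T$, and has mass $c_*$. So $V$ is harmonic in $\Omega\setminus T$ and vanishes on $\Gamma_0$ and at infinity. By the maximum principle, $V\ge0$. In the variable $\xi$, the inward normal derivative of $V$ at a boundary point $ir$, $r\ne0$, is
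\[
\int\frac{\Re\sigma}{\pi|ir-\sigma|^2}\,d(\nu-\nu_*)(s).
\]
This is non-negative, and its integral over $r\in\R$ is $(\nu-\nu_*)(\Omega)=0$. So it vanishes. By Hopf's lemma, $V=0$ on the connected set $\Omega\setminus T$, and thus $\nu=\nu_*$. \qed

\subsection{Proof of Theorem \ref{thm:law}}

\subsubsection{Lower bounds and the limit shape}
By \eqref{scale} and Proposition~\ref{prop:cont}, every $\nu\in\Ac_\tau$ has $|\nu|(\Omega)\ge c_*/(4\tau)$. Sequences of measures with bounded mass have limit points, and the mass is lower semicontinuous. Theorem~\ref{thm:limit}(i) therefore gives the lower bounds in (iii). It also gives $\liminf N(K_n,d_n)/K_n^2\ge c_*$ whenever $d_n\to\infty$. Together with Theorem~\ref{thm:limit}(ii) for $\nu=\nu_*$, this proves the sufficiency in (i).

In the setting of (ii), every limit point of $(\nu_n)$ lies in $\Ac_{1/4}$ and has mass at most $c_*$, so it equals $\nu_*$. The last assertion of (ii) follows because $\nu_*\ge0$ and $|\nu_n|(\Omega)\to\nu_*(T)$.

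\subsubsection{The upper bound for fixed separation}
The plan is to raise $\Phi_*$ on $T$ by an amount of order $\ell$, using tripoles in a small disc $B_\ell$. This costs mass of order $\ell$ and saves mass of order $\ell\log(1/\ell)$.

Fix $r_0<\ell_*$ such that the density of $\nu_*$ is at least $\frac18$ on the vertical arms within $\overline B_{r_0}$. There, the limit of $\partial_1\Phi_*$ from the left lies in $[0,\frac18]$. Let
\[
\Theta(x):=\min\Big\{1,\ \frac2\pi\big(\pi-|\arg x|\big)\Big\}.
\]
This function vanishes on $\Gamma_0\setminus\{0\}$. In $\Omega$, its Laplacian is the measure on the vertical axis with density $-2/(\pi|x_2|)$.

For small $\ell>0$, choose a smooth radial function $\chi$ with values in $[0,1]$, supported in $\{\ell/2\le|x|\le r_0\}$ and equal to $1$ on $\{\ell\le|x|\le r_0/2\}$, with $|\nabla^k\chi|\le C|x|^{-k}$ for $k=1,2$. Set
\[
\Phi:=\Phi_*+\beta\ell\,\chi\Theta,\qquad \nu:=\Delta\Phi=\nu_*+\beta\ell\,(\chi\Delta\Theta+\Theta\Delta\chi),
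\]
so that $\Phi=\Phi_\nu$. Here $\beta:=c\,\epsilon_d$, with the absolute constant $c$ so small that $\|\nabla\Phi\|_\infty\le\frac14+\epsilon_d$ and $4\beta/\pi\le\frac18$. The density of $\nu$ on $T$ is then still non-negative. Hence, with absolute constants,
\begin{equation}\label{saving}
|\nu|(\Omega)\le c_*-\frac4\pi\beta\ell\log\frac{r_0}{2\ell}+C\ell,\qquad |\nu|(\overline B_{4\ell})\le C\ell .
\end{equation}

Next, $|\nabla\Phi|_\infty\le\frac14+C\ell$ within some positive distance of $\supp\nu\setminus B_\ell$. On $\{|x|\ge r_0/4\}$ this is clear. It remains to consider points of $T$ with $\ell\le|x|\le r_0/2$. At such points, the one-sided limits of $\nabla\Phi$ are those of $\nabla\Phi_*$, except on the left of the vertical arms. There $\partial_2\Phi$ is unchanged, and $\partial_1\Phi$ is increased by $2\beta\ell/(\pi|x_2|)\le\frac18$. All these limits thus lie in $[-\frac14,\frac14]^2$, and the claim follows by compactness.

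Dilate $\nu$ as in \eqref{scale}, with $\theta=(1+4C\ell)^{-1}$. Then $\nu^\theta$ satisfies all the hypotheses of Lemma~\ref{lem:approx}, with $\tau=\frac14+\epsilon_d$ and with $2\ell$ in place of $\ell$. Since the total masses of the resulting densities converge, $\limsup_k\int_{B_{4\ell}}|\gamma_k|\le|\nu^\theta|(\overline B_{4\ell})\le C\ell$. Lemma~\ref{lem:real}, with $4\ell$ in place of $\ell$, and \eqref{saving} now give
\[
\limsup_{K\to\infty}\frac{N(K,d)}{K^2}\le c_*-\ell\Big(\frac4\pi\beta\log\frac{r_0}{2\ell}-C\Big).
\]
As $\beta\ge c/d$, the bracket is at least $1$ when $\ell=e^{-C'd}$ with $C'$ a large absolute constant. This completes the proof of (iii).

\subsubsection{Necessity in (i)}
Suppose that $N(K_n,d_n)/K_n^2\to c_*$. Since $N$ is non-decreasing in $d$, part (iii) shows that $(d_n)$ has no bounded subsequence. By (ii), the rescaled measures of optimal configurations converge to $\nu_*$. If $d_n\ge cK_n$ along a subsequence, then counting cores gives $\nu_*(B(x,r))\le Cr^2$ for all discs in $\Omega$. This is impossible for a non-zero measure carried by $T$. Hence $d_n/K_n\to0$. \qed

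\appendix
\section{Approximation by regular densities}\label{app}
This appendix contains the proof of Lemma~\ref{lem:approx}. The function $\Phi=\Phi_\nu$ is modified in five steps. Each step changes it arbitrarily little on any given compact set. Each also increases $\|\nabla\Phi\|_\infty$ and the mass $|\Delta\Phi|(\Omega)$ arbitrarily little.

\emph{Step 1: cut-off at infinity.} This step is omitted if $\supp\nu$ is bounded. Let $V:=H-\Phi=\hG\nu$. Replace $\Phi$ by $H-\chi_RV$, where $\chi_R=\chi(\cdot/R)$ is a smooth cut-off with values in $[0,1]$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$. Since $V$ is Lipschitz outside $B_1$, \eqref{far} implies that $V=o(R)$ uniformly on $B_{2R}\setminus B_R$. The new gradient is $\chi_R\nabla\Phi+(1-\chi_R)\nabla H-V\nabla\chi_R$, which is bounded by $\tau+o(1)$. The new Laplacian is $\chi_R\nu-2\nabla\chi_R\cdot\nabla V-V\Delta\chi_R$. By \eqref{far}, its mass is at most $|\nu|(\Omega)+o(1)$.

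\emph{Step 2: cut-off at the tip.} Let $\chi\colon\R\to[0,1]$ now be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\eta>0$, multiply $\Phi$ by $\chi(\eta\log(\eta/|x|))$. The product vanishes near the origin and is unchanged outside $B_\eta$. Since $|\Phi(x)|\le C|x|$, the gradient bound increases by at most $C\eta$. The additional terms in the Laplacian are bounded by $C\eta/|x|$ on $B_\eta$, so their mass is $O(\eta^2)$.

\emph{Step 3: mollification.} Extend $\Phi$ by odd reflection to the two-sheeted Riemann surface of the square root, which is flat away from the origin. The Laplacian of the extension is the odd extension of $\Delta\Phi$. Indeed, only the odd part of a test function matters. That part vanishes on the crack, so it can be cut off near the crack with an error tending to zero, because $\nabla\Phi$ is bounded and $\Delta\Phi$ has finite mass.

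Convolve with a smooth non-negative radial kernel of small radius $\delta$. This is well defined because $\Phi$ vanishes near the origin. It preserves oddness, and it increases neither the gradient bound nor the mass on one sheet. It changes nothing far away, where the extension is harmonic. The new function vanishes on $\Gamma_0$ and near the origin, and differs from $H$ by a bounded function. Its Laplacian $\gamma_0$ is bounded and supported in an annulus. By the maximum principle, the new function is $H-\hG\gamma_0$. Dividing by $H(x)$ and letting $x\to0$ along the positive axis gives $\int w\gamma_0=1$. So \eqref{reg} holds for $\gamma_0$.

\emph{Step 4: removal of the mass near the crack.} Set $\gamma_0$ to zero within distance $\delta'$ of $\Gamma_0$, and multiply it by the factor $1+o(1)$ that restores $\int w\gamma=1$. The resulting density $\gamma$ is regular. By \eqref{gradP}, for $s$ in the annulus the gradient of the kernel in \eqref{reg} is bounded by
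\[
C\big(|x-s|^{-1}+|\xi+\sigma|^{-1}+|\xi+\bar\sigma|^{-1}\big).
\]
These functions of $s$ are uniformly integrable as $x$ ranges over $\Omega$. Hence $\nabla\Phi_\gamma\to\nabla\Phi_{\gamma_0}$ uniformly as $\delta'\to0$.

\emph{Step 5: dilation.} Apply \eqref{scale} with $\theta<1$ close to $1$, so that the gradient bound becomes strictly smaller than $\tau$.

This yields regular densities $\gamma_k$ with $\Phi_{\gamma_k}\to\Phi_\nu$ locally uniformly and $\limsup\int|\gamma_k|\le|\nu|(\Omega)$. Taking Laplacians gives $\gamma_k\to\nu$, and the masses converge by lower semicontinuity.

For the last assertion of the lemma, take $\eta<\ell/2$ and $\delta<\min\{\ell/4,\delta_0/4\}$. A point of $\supp\gamma_0\setminus B_{3\ell/2}$ is then within $\delta$ of $\supp\nu\setminus B_\ell$. After Step 3, the gradient at such a point is an average of values of $\nabla\Phi_\nu$, up to the sign of a component, taken within $\delta_0$ of that set. It therefore lies in $[-\frac14,\frac14]^2$. Step 4 does not enlarge the support and changes the gradient arbitrarily little. Step 5 then gives the strict bound on $\supp\gamma_k\setminus B_{2\ell}$. \qed

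\begin{thebibliography}{ADGP14}

\bibitem[ADGP14]{ADGP14} R.~Alicandro, L.~De Luca, A.~Garroni and M.~Ponsiglione. Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach. \emph{Arch. Ration. Mech. Anal.} 214 (2014).

\bibitem[AO05]{AO05} M.~P. Ariza and M.~Ortiz. Discrete crystal elasticity and discrete dislocations in crystals. \emph{Arch. Ration. Mech. Anal.} 178 (2005).

\bibitem[BCS63]{BCS63} B.~A. Bilby, A.~H. Cottrell and K.~H. Swinden. The spread of plastic yield from a notch. \emph{Proc. Roy. Soc. London A} 272 (1963).

\bibitem[BB24]{BB24} J.~Braun and M.~Buze. Incompleteness of Sinclair-type continuum flexible boundary conditions for atomistic fracture simulations. arXiv:2403.05462.

\bibitem[B21]{B21} M.~Buze. Atomistic modelling of near-crack-tip plasticity. \emph{Nonlinearity} 34 (2021), 4503. arXiv:2007.02408.

\bibitem[BHO19]{BHO19} M.~Buze, T.~Hudson and C.~Ortner. Analysis of an atomistic model for anti-plane fracture. \emph{Math. Models Methods Appl. Sci.} 29 (2019). arXiv:1810.05501.

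\bibitem[H17]{H17} T.~Hudson. Upscaling a model for the thermally-driven motion of screw dislocations. \emph{Arch. Ration. Mech. Anal.} 224 (2017). arXiv:1509.08898.

\bibitem[HO14]{HO14} T.~Hudson and C.~Ortner. Existence and stability of a screw dislocation under anti-plane deformation. \emph{Arch. Ration. Mech. Anal.} 213 (2014). arXiv:1304.2500.

\bibitem[HO15]{HO15} T.~Hudson and C.~Ortner. Analysis of stable screw dislocation configurations in an antiplane lattice model. \emph{SIAM J. Math. Anal.} 47 (2015). arXiv:1403.0518.

\bibitem[HM57]{HM57} J.~A.~H. Hult and F.~A. McClintock. Elastic-plastic stress and strain distributions around sharp notches under repeated shear. In \emph{Proc. 9th Int. Congr. Appl. Mech.}, vol.~8, Brussels, 1957.

\bibitem[LL10]{LL10} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

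\bibitem[MB81]{MB81} B.~S. Majumdar and S.~J. Burns. Crack tip shielding: an elastic theory of dislocations and dislocation arrays near a sharp crack. \emph{Acta Metall.} 29 (1981).

\bibitem[Q26]{Q26} J.~Qian. A computer-assisted proof of one-cell snaking and lattice trapping for a nonlinear square lattice. arXiv:2611.33208.

\bibitem[RN85]{RN85} J.~R. Rice and R.~Nikolic. Anti-plane shear cracks in ideally plastic crystals. \emph{J. Mech. Phys. Solids} 33 (1985).

\end{thebibliography}

\end{document}
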